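\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\Top}{\mathrm{Top}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Riemannian foliations by tori on manifolds without circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $k\geq 6$ we construct smooth bundles with fiber the standard $k$-torus whose total space is closed, simply connected and admits no non-trivial smooth circle action. Thus a Riemannian foliation by tori on a simply connected manifold need not come from a torus action, and it can exist even when every Riemannian metric on the manifold has finite isometry group. This answers a question of Corro.
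\end{abstract}

\maketitle

\section{Introduction}

A singular Riemannian foliation with closed leaves is called an $A$-foliation if its leaves are aspherical, and a $B$-foliation if they are homeomorphic to flat manifolds. Galaz-Garc\'ia and Radeschi \cite{GGR15} introduced these notions as generalizations of isometric torus actions. On a closed simply connected manifold the generalization appears to be very slight. They showed that the regular leaves are then homeomorphic to tori, and that the foliation comes from an action if it has dimension or codimension one. Corro obtained a torus action in codimension two \cite{Co23}, and also for regular foliations whose leaves are flat in the induced metric \cite[Theorem A]{Co24}.

A foliation by exotic tori would certainly not come from an action, and \cite[Introduction]{GGR15} asks for one on a simply connected manifold. Farrell and Wu \cite{FW19} found such foliations on manifolds with finite abelian fundamental group. The more general problem behind this search is stated in \cite[Question 2]{Co24} and the paragraph following it.

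\begin{question}\label{q-main}
Does some simply connected manifold carry an $A$-foliation which is not given by a torus action? Can the metric always be changed so that the leaves of an $A$-foliation on a simply connected manifold become flat?
\end{question}

We answer both parts. In our examples it is the manifold itself, and not only the given foliation, that is incompatible with a torus action.

\begin{thm}\label{main}
Let $k\geq 6$. For every sufficiently large $n$ there is a smooth fiber bundle of closed simply connected manifolds
$$T^k\hookrightarrow E\rightarrow B,\qquad \dim E=n,$$
whose fiber is the standard torus, such that every smooth circle action on $E$ is trivial. The bundle is fiberwise homeomorphic to a smooth principal $T^k$-bundle.
\end{thm}

\begin{rem}
There is no such bundle for $1\leq k\leq 3$. In these dimensions the inclusion of $T^k$ in the identity component of $\mathrm{Diff}(T^k)$ is a homotopy equivalence \cite{EE69,Ha76,Ha83}, so every smooth $T^k$-bundle over a simply connected base is principal. We do not know what happens for $k=4,5$. Since our fibers are standard, the theorem does not decide whether exotic tori occur as leaves in simply connected manifolds.
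\end{rem}

The fibers of a smooth bundle form a Riemannian foliation for a suitable metric, and the isometry group of a closed Riemannian manifold is a compact Lie group. Also, a closed simply connected manifold which collapses with bounded sectional curvature and bounded diameter carries a torus action (\cite{CFG92}; see \cite[Section 1]{Co24}). Together with \cite[Theorem A]{Co24}, these facts give the following.

\begin{cor}
Let $k\geq 6$. In every sufficiently large dimension there is a closed simply connected Riemannian manifold $E$ with a Riemannian foliation whose leaves are all diffeomorphic to $T^k$, such that
\begin{enumerate}
\item every Riemannian metric on $E$ has finite isometry group;
\item there is no metric on $E$ for which the foliation is Riemannian and has flat leaves;
\item $E$ does not collapse with bounded sectional curvature and bounded diameter.
\end{enumerate}
\end{cor}

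The manifold $E$ is homeomorphic to one with a free smooth torus action. So neither the homotopy type nor the rational Pontryagin classes, as in \cite{AH70}, can exclude circle actions on it. Exotic smoothings without circle actions were constructed by Assadi and Burghelea \cite{AB81} on manifolds with infinite fundamental group. We use instead Milnor's discovery that the second Pontryagin class modulo $7$ is not a topological invariant \cite{Mi64}. We change the smooth structure of a principal torus bundle along its fibers so that this class obstructs the obvious circle actions. All other circle actions are then excluded by studying the derivations and deformations of negative weight of the cohomology ring. This last method is due to Puppe \cite{Pu95,Pu07}.

Unless stated otherwise, manifolds are closed and smooth. Cohomology and Pontryagin classes have coefficients in $\BF=\BZ/7$.

\section{Some calculations in cohomology rings}

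In this section we construct a principal torus bundle $P$ and a class $\Omega\in H^8(P)$, and we record the properties of $H^*(P)$ that are needed later. Let $M^j=S^j\cup_7 e^{j+1}$ denote the Moore space.

\begin{lem}\label{six}
There is a simply connected $6$-manifold $N$ whose even cohomology ring is isomorphic to $\Lambda^{\mathrm{even}}(\BF^6)$, together with a map $f:N\to M^3$ which is non-zero on $H^4$.
\end{lem}

\begin{proof}
Let $A=H_2(T^6;\BF)$. The tautological map $T^6\to K(A,2)$ is an isomorphism on $H^2$. As $T^6$ is parallelizable, surgery below the middle dimension \cite[Theorem 1.2]{Wa70} gives an oriented bordism from this map to a $3$-connected map $N\to K(A,2)$. Then $N$ is simply connected and $H_2(N;\BZ)\cong A$. The bordism shows that $N$ and $T^6$ have the same cubic form on $H^2$. By Poincar\'e duality this form determines the even cohomology ring.

Since $H^4(N;\BZ)\cong A$ is non-zero and is killed by $7$, some class in $H^3(N)$ has non-zero Bockstein. The inclusion $M^3\to K(\BF,3)$ is $6$-connected, because $H_j(K(\BF,3);\BZ)=0$ for $4\leq j\leq 6$. Hence this class is induced by a map $f:N\to M^3$, which is non-zero on $H^4$.
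\end{proof}

Fix integers $r\geq 15$ and $m>(r+3)r^3$, and put
$$s=r+3,\qquad n=r+6m,\qquad Y=N^m,\qquad V=H^2(Y).$$
The ring $H^*(Y)$ is generated in degrees $2$ and $3$. Among the $m$ factors of $Y$ choose $s$ disjoint \emph{blocks} of $r^3$ factors each. Let $V_l\subset V$ be the second cohomology of the $l$-th block, so that $\dim V_l=15r^3$. Let $f_Y:Y\to M^3$ be the projection to a factor lying in no block, followed by $f$. Let $\gamma\in H^4(Y)$ be the pullback of a generator of $H^4(M^3)$. We write
$$\Lambda=H^*(T^r)=\Lambda(t_1,\dots,t_r),\qquad R=\Lambda\otimes H^*(Y),\qquad J=\Lambda\otimes\widetilde H^*(Y)\subset R.$$

Choose $d_1,\dots,d_r\geq 3$ with sum $3m$, and let $Z=\prod_i\BC P^{d_i}$. Define $\pi:P\to Y\#Z$ to be the pullback of the principal $T^r$-bundle $\prod_i S^{2d_i+1}\to Z$ under the collapse $Y\#Z\to Z$. (Torus bundles over connected sums are studied in \cite{GGRe}.) Thus
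$$P=(T^r\times Y^\circ)\cup Q,$$
where $Y^\circ$ is the complement of an open disk in $Y$ and $Q$ is the complement of an open tubular neighborhood of an orbit in $\prod_i S^{2d_i+1}$. Collapsing $Q$ gives a map $\kappa:P\to T^r_+\wedge Y$, and so a multiplicative map $\kappa^*:J\to H^*(P)$.

\begin{lem}\label{coh-P}
The $n$-manifold $P$ is simply connected, and the following hold.
\begin{enumerate}
\item The map $\kappa^*$ is bijective in degrees $1,\dots,6$ and $n$. It is injective on $\Lambda\otimes H^q(Y)$ for $0<q<6m$.
\item The classes $p_j(P)$ with $j>0$ lie in $\kappa^*\widetilde H^*(Y)$.
\item If $0\leq j\leq 6$ and $0\neq\alpha\in H^j(P)$, then $\langle\alpha\alpha',[P]\rangle=1$ for some $\alpha'$ in the subring generated by $H^2(P)$ and $H^3(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
By general position $Q$ is $6$-connected. Van Kampen's theorem gives $\pi_1(P)=1$, and the exact sequence of $(P,Q)$ gives the first half of (1). The second half follows from this, since the product
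$$(\Lambda\otimes H^q(Y))\times(\Lambda\otimes H^{6m-q}(Y))\to \Lambda\otimes H^{6m}(Y)\to J^n$$
is a non-degenerate pairing.

The tangent bundle of $P$ is stably pulled back from $Y\#Z$. The cohomology of $Y\#Z$ is spanned by classes from $Y$ and classes from $Z$. The latter vanish on $P$ in positive degrees, since $H^*(Z)$ is generated by Euler classes of the bundle. This proves (2).

For (3), duality in $R$ provides a class $\alpha'=t_{i_1}\cdots t_{i_p}(y_1\otimes\dots\otimes y_m)$ of degree $n-j$, with homogeneous $y_i\in H^*(N)$, such that $\langle\alpha\alpha',[P]\rangle=1$. All but at most three of the $y_i$ have degree $6$, and these are products of classes of degree $2$. Since $p\leq r\leq m-3$, the class $\alpha'$ is a polynomial in elements of $V$, $H^3(Y)$ and $t_iV$.
\end{proof}

From now on we omit $\kappa^*$ from the notation. By (1), an identity in $H^j(P)$ with $j\leq 6$ is an identity in $R$. The next lemma lets us divide in $R$.

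\begin{lem}\label{divide}
Let $S\subset\{1,\dots,s\}$, and let $0\neq x_l\in V_l$ for $l\in S$.
\begin{enumerate}
\item Let $\mathfrak a\subset R$ be an ideal generated by elements of the spaces $V_l$ with $l\notin S$. If $h\in R^j$, $j<2|S|$ and $hx_l\in\mathfrak a$ for all $l\in S$, then $h\in\mathfrak a$.
\item Suppose that $|S|\geq 4$, $j\leq 4$, and that $h_l\in R^j$ satisfy $h_lx_{l'}=h_{l'}x_l$ for all $l,l'\in S$. Then there is $h\in R^{j-2}$ with $h_l=hx_l$ for all $l\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $R/\mathfrak a$ is the tensor product of the cohomology rings of the blocks in $S$ with one further graded ring. Each multihomogeneous component of the image of $h$ is killed by every $x_l$. A non-zero component would therefore have degree at least $2$ in each of these $|S|$ tensor factors, which is impossible.

(2) By (1), applied to $S\setminus\{l\}$ and the ideal $(x_l)$, we can write $h_l=c_lx_l$. Then $(c_l-c_{l'})x_lx_{l'}=0$. For each $l\in S$ choose a homogeneous basis of the cohomology of the $l$-th block which contains a basis of the annihilator of $x_l$. Use these to form a product basis of $R$. For $l\neq l'$, multiplication by $x_lx_{l'}$ sends the basis elements killed by neither $x_l$ nor $x_{l'}$ to linearly independent elements, and it kills the others. So the coefficient of a basis element $e$ in $c_l$ is the same for all $l$ with $ex_l\neq0$. Take this common value, or zero if there is no such $l$, as the coefficient of $e$ in $h$.
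\end{proof}

Identify $\{1,\dots,r\}$ with $\BZ/r$, and let $\CI$ be the family of the $r$ translates of $\{0,1,3,7\}$. The differences $\pm1,\pm2,\pm3,\pm4,\pm6,\pm7$ are distinct modulo $r$. Hence two different members of $\CI$ have at most one element in common. Moreover, every element lies in exactly four members. For $I\subset\{1,\dots,r\}$ let $t_I$ be the product of the $t_i$, $i\in I$, in increasing order. We define
$$\psi=\sum_{I\in\CI}t_I\in\Lambda^4,\qquad \Omega=\psi\gamma\in H^8(P).$$

\section{Some calculations in equivariant cohomology}

In this section we prove the following obstruction to circle actions.

\begin{prop}\label{no-action}
Let $E$ be a manifold homeomorphic to $P$, and use the homeomorphism to identify their cohomology rings. If
$$p_1(E)\in H^4(Y)\qquad\text{and}\qquad p_2(E)\in\Omega+H^8(Y),$$
then every smooth circle action on $E$ is trivial.
\end{prop}

Suppose that $E$ is as in the proposition and has a non-trivial smooth circle action. Dividing by the kernel, we may assume that the action is effective. Let $\CH=H^*_{S^1}(E)$ be the cohomology of the Borel construction. It is an algebra over $H^*(BS^1)=\BF[u]$. We denote the restriction $\CH\to H^*(E)$ by $\xi\mapsto\bar\xi$ and call $\xi$ a \emph{lift} of $\bar\xi$. By the Gysin sequence the kernel of the restriction is $u\CH$.

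\begin{lem}\label{free}
For $j\leq 6$, every class in $H^j(E)$ has a lift and multiplication by $u$ is injective on $\CH^j$. A generator of $H^n(E)$ also has a lift.
\end{lem}

\begin{proof}
In the Serre spectral sequence of the Borel construction write $d_2\alpha=u\,\iota(\alpha)$, where $\iota$ is a derivation of $H^*(E)$ of degree $-1$. Since $H^1(E)=0$, all classes in $V=H^2(E)$ are permanent cycles. The group $H^3(E)$ is spanned by the classes $z\in H^3(Y)$ coming from a single factor and the classes $t_ix$ with $x\in V$. They satisfy
\begin{equation}\label{rel}
zx=0\quad(x\in V\text{ from the same factor as }z),\qquad (t_ix)y=(t_iy)x\quad(x,y\in V).
\end{equation}
The first relation shows that $\iota(z)\in V$ annihilates the whole second cohomology of one factor, so $\iota(z)=0$. The second gives $\iota(t_ix)y=\iota(t_iy)x$. Take non-zero $x$ and $y$ from different factors and compare K\"unneth components. Letting the factor of $y$ vary, we see that $\iota(t_ix)$ comes from the same factor as $x$. The relation then reads $\iota(t_ix)\otimes y=x\otimes\iota(t_iy)$. So there are constants $w_i\in\BF$ with $\iota(t_ix)=w_ix$ for all $x\in V$.

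The tangent bundle of $E$ is equivariant, so $\iota(p_2(E))=0$. As $\iota$ vanishes on $H^*(Y)$, we get $\iota(\Omega)=0$. Choose $0\neq y_l\in V_l$ for $l=1,\dots,4$. Then $\Omega y_1y_2y_3y_4$ is $\gamma$ times a polynomial in the classes $t_iy_l$, and therefore
$$0=\iota(\Omega y_1y_2y_3y_4)=\Big(\sum_{I\in\CI}\sum_{i\in I}\pm w_i\,t_{I\setminus\{i\}}\Big)\gamma y_1y_2y_3y_4 .$$
The sets $I\setminus\{i\}$ are pairwise distinct, so Lemma \ref{coh-P}(1) gives $w_i=0$ for all $i$.

Thus $d_2$ vanishes on $H^3(E)$, and in particular $u^2V$ survives intact to the fourth page. The only other differential on $H^3(E)$ is $d_4:H^3(E)\to\BF u^2$. Applied to \eqref{rel} it gives $d_4(z)x=0$ and $d_4(t_ix)y=d_4(t_iy)x$ in $u^2V$, so it is zero as well. Hence every class in the subring generated by $H^2(E)$ and $H^3(E)$ has a lift. By Lemma \ref{coh-P}(3) with $j=0$, this subring contains $H^n(E)$.

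Now let $0\neq\xi\in\CH^j$ with $j\leq6$, and write $\xi=u^a\xi'$ with $\bar\xi'\neq0$. By Lemma \ref{coh-P}(3) there is $\eta\in\CH$ with $\xi'\eta\in\CH^n$ and $\langle\bar\xi'\bar\eta,[E]\rangle=1$. Integration over the fiber sends $u\xi\eta$ to $u^{a+1}\in\BF[u]$, so $u\xi\neq0$. The Gysin sequence now shows that all classes of degree at most $6$ have lifts.
\end{proof}

We will use this lemma to cancel $u$ without further comment. Let $C\subset S^1$ be the subgroup of order $7$ and let $F$ be its fixed set. Each component $F'$ of $F$ is an $S^1$-invariant submanifold of positive even codimension, and the action of $C$ gives its normal bundle a complex structure. Restricting to $F\times BC$ and setting the degree one generator of $H^*(BC)$ equal to zero defines a ring homomorphism
$$\rho:\CH\to H^*(F)[u],\qquad \rho(\xi)=\sum_l\xi_{(l)}u^l,\qquad \xi_{(0)}=\bar\xi|_F.$$
The localization formula for $C$ (see \cite[Section 5.3]{AP93}) gives, for $\xi\in\CH^n$,
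\begin{equation}\label{loc}
\langle\bar\xi,[E]\rangle=\sum_{F'}\Big\langle\frac{\rho(\xi)}{e(F')},[F']\Big\rangle .
\end{equation}
Here $e(F')\in H^*(F')[u]$ is the equivariant Euler class of the normal bundle. It has degree $\frac12\operatorname{codim}F'$ in $u$, and its leading coefficient is a non-zero constant. Since a generator of $H^n(E)$ has a lift, $F$ is not empty.

\begin{lem}\label{weights}
For every $\xi\in\CH^2$, the locally constant function $\xi_{(1)}\in H^0(F)$ is constant.
\end{lem}

\begin{proof}
Identify the second cohomology of any one factor of $Y$ with $\Lambda^2W$, where $W=\BF^6$. We first show that every lift $\xi$ of a non-zero decomposable class $v\wedge v'$ satisfies an equation
\begin{equation}\label{quad}
\xi^2=\lambda u\xi+\mu u^2,\qquad\lambda,\mu\in\BF.
\end{equation}
For each $a\in W$ choose a lift $\xi_a$ of $v\wedge a$, with $\xi_{v'}=\xi$. Since $\bar\xi\bar\xi_a=0$, we have $\xi\xi_a=u\phi_a$ with $\phi_a\in\CH^2$. Then $\xi_b\phi_a=\xi_a\phi_b$, and so
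$$(v\wedge b)\,\bar\phi_a=(v\wedge a)\,\bar\phi_b\quad\text{in }H^4(Y).$$
Choosing $b$ so that $v\wedge b$ is not a multiple of $v\wedge a$, we see that $\bar\phi_a$ has no component in the other factors. So $\bar\phi_a\in\Lambda^2W$. The expression $v\wedge c\wedge b\wedge\bar\phi_a\in\Lambda^5W$ is symmetric in $a,b$ and skew in $b,c$, hence it is zero. As $\dim W=6$, this forces $v\wedge\bar\phi_a=0$. In particular, if $\xi^2=u\phi$, then $v\wedge\bar\phi=0$. By symmetry also $v'\wedge\bar\phi=0$. So $\bar\phi$ is a multiple of $v\wedge v'$, which proves \eqref{quad}.

Let $\chi_0,\chi_1:\CH^2\to\BF$ be the values of $\xi_{(1)}$ on two components of $F$, and suppose that they differ. Both take the value $1$ on $u$, so $\chi_1-\chi_0$ defines a non-zero linear form on $V$. It takes the value $1$ on some decomposable class $v\wedge v'$ in some factor, and it vanishes on some non-zero class $v\wedge v''$ in the same factor. Choose lifts $\xi$ and $\eta$ of these two classes with $\chi_0(\xi)=\chi_0(\eta)=0$.

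Each of $\xi$, $\xi+\eta$, $\xi-\eta$ satisfies an equation \eqref{quad}, and $\chi_0,\chi_1$ take the values $0,1$ on it. Restricting to a point of each of the two components gives $\mu=0$ and $\lambda=1$ in all three cases. It follows that $\xi^2=u\xi$ and $2\xi\eta=u\eta$. Therefore
$$u^2\eta=4\xi^2\eta=4u\xi\eta=2u^2\eta .$$
So $u^2\eta=0$, contrary to Lemma \ref{free}.
\end{proof}

By Lemma \ref{weights}, each $x\in V$ has a unique lift $\tilde x$ with $\rho(\tilde x)=x|_F$. Since $\CH^1=0$, the class $t_ix$ has a unique lift $a_i(x)\in\CH^3$. Both lifts are linear in $x$. We write
$$\rho(a_i(x))=(t_ix)|_F+\alpha_i(x)u,\qquad\alpha_i(x)\in H^1(F).$$
The following lemma will bound the codimension of $F$.

\begin{lem}\label{pairs}
There are non-zero classes $x_l\in V_l$, $1\leq l\leq s$, such that
$$\alpha_i(x_i)\,\alpha_j(x_j)\,x_s|_F=0\qquad\text{for all }1\leq i<j\leq r.$$
\end{lem}

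\begin{proof}
We first find subspaces $U_l\subset V_l$ of codimension at most $r^2$ such that
\begin{equation}\label{exact}
a_i(x)\tilde y=a_i(y)\tilde x\qquad\text{for all }i,\ x\in U_l,\ y\in U_{l'},\ l\neq l'.
\end{equation}
Fix $i$, and write $a_i(x)\tilde y-a_i(y)\tilde x=u\,z(x,y)$. Here $z(x,y)\in\CH^3\cong J^3$ is bilinear and skew in $x,y\in V$. The definition gives
\begin{equation}\label{cocycle}
z(x,y)y'+z(y,y')x+z(y',x)y=0\quad\text{in }R^5.
\end{equation}
Let $x$ and $y$ be non-zero classes from different blocks, and let $y'$ range over the other blocks. Lemma \ref{divide}(1) shows that $z(x,y)$ lies in the ideal $(x,y)$. Hence
$$z(x,y)=L(x,y)\,y-L(y,x)\,x$$
with uniquely determined $L(x,y)\in R^1=\Lambda^1$. For non-zero $x,y,y'$ from three different blocks, the coefficient of $yy'$ in \eqref{cocycle} is $L(x,y)-L(x,y')$. So $L(x,y)=L_i(x)$ does not depend on $y$. With $L_i(0)=0$, the map $L_i:V_l\to\Lambda^1$ is linear, because $L_i(x)y$ is a K\"unneth component of $z(x,y)$. We take $U_l$ to be the common kernel of $L_1,\dots,L_r$ in $V_l$.

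Now we choose $0\neq x_l\in U_l$ by downward induction. The four classes $x_r,\dots,x_s$ are arbitrary. Let $i<r$, suppose that $x_l$ has been chosen for all $l>i$, and fix $j$ with $i<j\leq r$. For $x\in U_i$ let $b(x)\in\CH^4$ be a lift of $t_it_jx$ which is linear in $x$. For $l>i$ define $h_l\in\CH^4$, again linear in $x$, by
$$a_i(x)\,a_j(x_l)=b(x)\,\tilde x_l+u\,h_l .$$
By \eqref{exact} we have $h_l\tilde x_{l'}=h_{l'}\tilde x_l$. Lemma \ref{divide}(2) gives $\bar h_l=hx_l$ for some $h\in R^2=\Lambda^2\oplus V$. The component of $h$ in $\Lambda^2$ is uniquely determined and is linear in $x$. Since
$$\dim U_i\geq 15r^3-r^2>r\binom r2,$$
there is a non-zero $x=x_i\in U_i$ for which this component vanishes for every $j$.

For this choice we have $h\in V$, so $h_l=\tilde h\tilde x_l+uh_l'$ with $h'_l\in\CH^2$. The $h_l'$ satisfy the same relations as the $h_l$. By Lemma \ref{divide}(2) again, $h'_l=\lambda\tilde x_l+u\mu_l$ with $\lambda,\mu_l\in\BF$. Then $\mu_l\tilde x_{l'}=\mu_{l'}\tilde x_l$, so $\mu_l=0$. Thus $b'=b(x_i)+u\tilde h+\lambda u^2$ satisfies $a_i(x_i)a_j(x_l)=b'\tilde x_l$ for all $l>i$. Applying $\rho$ and taking the coefficient of $u^2$, we find
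$$\alpha_i(x_i)\,\alpha_j(x_l)=b'_{(2)}\,x_l|_F,\qquad b'_{(2)}\in H^0(F).$$
On a component of $F$ where $b'_{(2)}=0$, the case $l=j$ gives $\alpha_i(x_i)\alpha_j(x_j)=0$. On any other component, the case $l=s$ shows that $x_s$ is a multiple of $\alpha_i(x_i)$, whose square is zero. In both cases the required product vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no-action}]
Take the classes $x_l$ from Lemma \ref{pairs}, and put $a_i=a_i(x_i)$ and $\alpha_i=\alpha_i(x_i)$. The subring of $H^*(Y)$ generated by $V$ is $H^{\mathrm{even}}(N)^{\otimes m}$. It satisfies Poincar\'e duality and contains the non-zero class $\gamma x_1\cdots x_rx_s$. So it contains a multiple $g$ of $x_s$, of degree $6m-2r-4$, with
$$\langle\bar a_1\cdots\bar a_r\,\gamma g,[E]\rangle=1.$$
Being polynomials in elements of $V$, the classes $\gamma$ and $g$ have lifts with $\rho(\tilde\gamma)=\gamma|_F$ and $\rho(\tilde g)=g|_F$. Let $\xi=a_1\cdots a_r\tilde\gamma\tilde g\in\CH^n$. The constant term of $\rho(\xi)$ lies in $H^n(F)=0$, and by Lemma \ref{pairs} there are no terms of degree two or more in $u$. Therefore
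$$\rho(\xi)=u\sum_{i=1}^r\theta_i,\qquad\theta_i=\bar a_1\cdots\bar a_{i-1}\,\alpha_i\,\bar a_{i+1}\cdots\bar a_r\,\gamma g\in H^{n-2}(F),$$
where the classes from $E$ are restricted to $F$.

By \eqref{loc}, $F$ must have a component $F'$ of codimension two. Let $\tau\in\CH^2$ be its equivariant Poincar\'e dual. On $F'$ we have $\rho(\tau)=e(F')$, so there $\tau_{(1)}$ is a constant $c\neq0$. On every other component $\rho(\tau)=0$. Lemma \ref{weights} now shows that $F=F'$. Put $\lambda_i=c^{-1}\langle\theta_i,[F]\rangle$. Then \eqref{loc} reads
\begin{equation}\label{sum}
\lambda_1+\dots+\lambda_r=1.
\end{equation}

\medskip
\noindent\textbf{Claim.} For every $I\in\CI$ we have $\sum_{i\in I}\lambda_i=0$.
\medskip

Each index lies in exactly four members of $\CI$. So adding these equations and using \eqref{sum} gives $4=0$ in $\BF$. This contradiction proves the proposition.

\medskip
\noindent\textbf{Proof of the Claim.} Let $\tilde p$ be the total equivariant Pontryagin class of $E$. Since $C$ acts trivially on the tangent bundle of $F$, we have $\rho(\tilde p)=p(F)(1+\rho(\tau)^2)$. Hence the class
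$$q=\tilde p_2-\tilde p_1\tau^2+\tau^4\in\CH^8$$
has $\rho(q)=p_2(F)$. This does not involve $u$, so $\rho(q)=\bar q|_F$. On the other hand, $\bar\tau\in V$, and our hypotheses give $\bar q=\Omega+y$ with $y\in H^8(Y)$.

Fix $I\in\CI$ and let $I^c$ be its complement. Let $\epsilon=\pm1$ be the sign with $\epsilon\, t_It_{I^c}=t_1\cdots t_r$, and consider
$$\xi_I=\epsilon\,q\,\tilde g\prod_{j\in I}\tilde x_j\prod_{j\in I^c}a_j\in\CH^n .$$
For $i\in I^c$ put
$$G_i=g\prod_{j\in I}x_j\prod_{j\in I^c\setminus\{i\}}t_jx_j\in J.$$
This class lies in $\Lambda\otimes H^{6m-6}(Y)$, so $yG_i=0$. If $I'\in\CI$ is different from $I$, then $I'$ meets $I^c\setminus\{i\}$, so $t_{I'}G_i=0$. Hence $\bar q\,G_i=t_I\gamma\,G_i$. Multiplying by $\bar a_i$ gives $\bar\xi_I=\bar\xi$. Restricting to $F$, multiplying by $\alpha_i$ and using Lemma \ref{pairs} once more gives
$$\rho(\xi_I)=u\sum_{i\in I^c}\theta_i .$$
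So \eqref{loc}, applied to $\xi_I$, says that $\sum_{i\in I^c}\lambda_i=1$. Subtracting this from \eqref{sum} proves the claim.
\end{proof}

\section{Proof of the main theorem}

It remains to realize the class $\Omega$ by a smooth torus bundle. Let $\Top(k)$ be the homeomorphism group of $\BR^k$. We need three known results. The first is due to Milnor \cite[Section 9]{Mi64}. The second can be found in \cite[Essay V, Section 5]{KS77}. The third is the bundle form of Morlet's smoothing theory, for which we refer to \cite{BL74} and \cite[Essay V]{KS77}; see also \cite[Section 1]{GIW}.

\begin{thm}\label{known}
The following hold.
\begin{enumerate}
\item The map $[M^7,BO]\to[M^7,B\Top]$ is zero.
\item For $k\geq5$, the map $\Top(k)/O(k)\to\Top/O$ is $(k+2)$-connected.
\item Let $X\to B$ be a smooth bundle of closed manifolds, with fibers of dimension $k\geq5$ and trivialized vertical tangent bundle. For every map $\varphi:X\to\Top(k)/O(k)$ there are a smooth bundle $E\to B$ and a homeomorphism $E\to X$ over $B$ such that the vertical tangent bundle of $E$ is classified by
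$$E\to X\xrightarrow{\varphi}\Top(k)/O(k)\to BO(k).$$
If $\varphi$ sends a fiber of $X$ to the base point, then the corresponding fiber of $E$ is diffeomorphic to it.
\end{enumerate}
\end{thm}

Let $k\geq6$ be given. If $n$ is sufficiently large, we can write $n=r+6m$ with $\max(k,15)\leq r\leq\max(k,15)+5$ and $m>(r+3)r^3$. Let $P$ be the principal $T^r$-bundle of Section 2. Choose a subtorus $T^k\subset T^r$ and put $B=P/T^k$. Then $P\to B$ is a principal $T^k$-bundle, so its vertical tangent bundle is trivial. The base $B$ is simply connected because $P$ is.

We first construct a map $\sigma:P\to M^7$. For $I\in\CI$, project $T^r$ to the $4$-torus with coordinates in $I$ and collapse its $3$-skeleton. This gives a map $T^r_+\to S^4$ representing $t_I$, and hence a map $T^r_+\wedge M^3\to S^4\wedge M^3=M^7$. Since $T^r_+\wedge M^3$ is a suspension, we can add these maps over all $I\in\CI$, and the induced maps on cohomology add. Let $\sigma$ be the composition
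$$P\xrightarrow{\kappa}T^r_+\wedge Y\xrightarrow{1\wedge f_Y}T^r_+\wedge M^3\longrightarrow M^7,$$
where the last map is this sum. Then $\sigma^*\omega=\Omega$ for a generator $\omega$ of $H^8(M^7)$.

By Bott's theorem, the second integral Pontryagin class of a generator of $\widetilde{KO}(S^8)$ is $\pm6$ times a generator of $H^8(S^8;\BZ)$. As $6$ is prime to $7$, a suitable multiple of this bundle pulls back under the collapse $M^7\to S^8$ to a stable vector bundle $\eta$ with $p(\eta)=1+\omega$. By Theorem \ref{known}(1), the classifying map of $\eta$ lifts to $\Top/O$. Since $\dim M^7=8\leq k+2$, Theorem \ref{known}(2) shows that it lifts further, up to homotopy, to a based map $\varphi_0:M^7\to\Top(k)/O(k)$.

Apply Theorem \ref{known}(3) to $P\to B$ and $\varphi=\varphi_0\circ\sigma$. We obtain a smooth bundle $E\to B$ which is fiberwise homeomorphic to $P\to B$. In particular $E$ is simply connected. The map $\varphi$ sends every fiber contained in $Q$ to the base point, so the fiber of $E\to B$ is the standard torus. The tangent bundle of $E$ is the sum of its vertical tangent bundle and the pullback of $TB$. Under the homeomorphism $E\to P$ it is therefore stably isomorphic to $\sigma^*\eta\oplus TP$, and
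$$p(E)=(1+\Omega)\,p(P).$$
Lemma \ref{coh-P}(2) gives $p_1(E)\in H^4(Y)$ and $p_2(E)\in\Omega+H^8(Y)$. By Proposition \ref{no-action}, every smooth circle action on $E$ is trivial. This proves Theorem \ref{main}. \qed

\end{document}
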